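# Pair Switching, Rerandomization and Large-Sample Inference in Randomized Experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Covariates can be balanced quickly by starting from a complete randomization and exchanging treated and control units in pairs. The two standard designs of this kind, pair-switching rerandomization and greedy pair switching, have lacked a limit theory, so their analysis has relied on tests of sharp null hypotheses. We develop that theory by treating them as two-stage designs. Under pair-switching rerandomization, the difference-in-means estimator converges to the sum of a Gaussian and a projected Gaussian variable, which yields model-free confidence intervals. This holds when the tuning parameter is $o(\sqrt n)$ and can fail at order $\sqrt n$. Under greedy switching with strictly convex covariate support, the limit depends on the outcomes at the boundary of the support. Its variance can exceed that of complete randomization by any factor. With rectangular support and bounded $q$th outcome moments, the best rate of any estimator under greedy switching is $n^{-1/2+1/(2q)}$, so model-free root-$n$ inference is impossible. Finally, preceding the greedy search by rerandomization and random sampling restores root-$n$ inference with the precision of perfect balance.

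## 1. Introduction

Randomization lets an experimenter quantify uncertainty about a causal effect without modeling the outcomes. A single random assignment can nevertheless leave the two groups visibly different. Morgan and Rubin (2012) therefore proposed redrawing the assignment until the Mahalanobis distance between the groups is small. Li, Ding and Rubin (2018) derived the resulting limit distribution and confidence intervals. Wang and Li (2022, 2023) extended them to vanishing thresholds and to the best of many draws.

Redrawing is slow when close balance is required, and local search is the usual alternative. Krieger, Azriel and Kapelner (2019) repeatedly make the best exchange of a treated and a control unit. With one covariate, this reduces the imbalance from order $n^{-1/2}$ to $n^{-3}$. They showed that the assignment remains nearly random and that the difference-in-means estimator is consistent. Zhu and Liu (2023) make random exchanges, accepted by a Metropolis rule, until a threshold is met. They established unbiasedness, variance reduction and the validity of randomization tests.

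Neither design is uniform on a set of acceptable assignments, so the theory of rerandomization does not apply. Recent work changes the sampler to restore uniformity (Lu, Zhang and Zhu, 2026) or proposes other searches (Ribeiro Junior, 2026). To our knowledge, no limit distribution is known for either original design. Nor is it known whether they permit model-free root-$n$ inference for the average treatment effect.

Our analysis has a parallel in the work of Yang, Qu and Li (2021) on survey experiments, where the greedy design appears only as a numerical benchmark. They analyze a two-stage design by conditioning on the first stage and showing that the group summaries governing the second stage concentrate. The estimator then splits into an independent Gaussian residual and terms created by balancing. We take the initial randomization as the first stage and the search as the second. The difference is that a search can move the residual as well as the covariates. Our modified design in Section 5 adapts their combination of random sampling and rerandomization.

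We make three contributions. First, we derive the limit distribution under pair-switching rerandomization and construct confidence intervals. Second, we derive the limit distribution under greedy switching and show that this design can rule out root-$n$ inference by any method. Third, we give a modified greedy design that avoids this loss. The proofs are in the Supplementary Material.

## 2. Framework, Notation and Assumption

### 2.1. Potential outcomes and treatment assignment

Unit $i=1,\dots,n$ has potential outcomes $Y_i(1),Y_i(0)$, covariates $X_i\in\mathbb R^K$ and treatment indicator $Z_i$. The treated and control proportions $r_1,r_0\in(0,1)$ and the dimension $K$ are fixed. The estimand is $\tau=n^{-1}\sum_i\{Y_i(1)-Y_i(0)\}$, and $\hat\tau$ is the difference between the observed group means. Let $V_{\tau\tau}$ be the variance of $\sqrt n\,\hat\tau$ under the completely randomized experiment (CRE).

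Let $x_i=\hat A(X_i-\bar X)$, where $\hat A$ is the inverse symmetric square root of the finite population covariance matrix of the covariates, with divisor $n-1$. Let $y_i$ be $r_0Y_i(1)+r_1Y_i(0)$ standardized in the same way. Write its least squares decomposition as $y_i=\beta^\top x_i+e_i$, and put $R^2=|\beta|^2$. Define
$$
h=(nr_1r_0)^{-1/2},\qquad D=h\sum_iZ_ix_i,\qquad H=h\sum_iZ_ie_i .
$$
The Mahalanobis distance between the groups is $M=|D|^2$. Every assignment satisfies
$$
\sqrt n(\hat\tau-\tau)=V_{\tau\tau}^{1/2}(\beta^\top D+H).\tag{2.1}
$$

### 2.2. Covariate imbalance and pair switching

A *switch* exchanges the assignments of one treated and one control unit. Both designs start from an assignment $Z^0$ drawn from the CRE.

- **Pair-switching rerandomization (PSRR)** has a threshold $a>0$ and a tuning parameter $\gamma\ge0$. While $M>a$, it proposes a uniformly random switch, with resulting distance $M'$, and accepts it with probability $\min\{1,(M/M')^\gamma\}$.
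- **Greedy pair switching (GPS)** makes the switch that minimizes $M$, and repeats until no switch lowers $M$. Ties are broken by unit labels.

With one covariate, minimizing $M$ is the same as minimizing the absolute difference in covariate means.

### 2.3. Finite population asymptotics

We condition on the covariates and potential outcomes, so only the assignment is random.

**Condition 1.** As $n\to\infty$, the empirical distribution of $(x_i,Y_i(1),Y_i(0))$ converges weakly, together with its second moments, to a law $\mu$. The limit of $V_{\tau\tau}$ is positive.

In limit statements, $V_{\tau\tau}$, $\beta$ and $R^2$ denote their limits. Let $\varepsilon\sim\mathcal N(0,1)$ and $G\sim\mathcal N(0,I_K)$ be independent. Condition 1 makes the squared norms of $u_i=(x_i,e_i)$ uniformly integrable, so $\max_i|u_i|^2/n\to0$. The finite population central limit theorem (Li and Ding, 2017) then gives, at the initial assignment,
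$$
(D^0,H^0)\Rightarrow\big(G,\sqrt{1-R^2}\,\varepsilon\big)\sim\mathcal N(0,\Sigma),\qquad \Sigma=\operatorname{diag}(I_K,1-R^2).\tag{2.2}
$$

Under classical rerandomization, $\beta^\top D+H$ converges to $\sqrt{1-R^2}\,\varepsilon+RL_{K,a}$, where $L_{K,a}\sim G_1\mid |G|^2\le a$ (Li, Ding and Rubin, 2018). Perfect balance thus corresponds to the variance $V_{\tau\tau}(1-R^2)$.

## 3. Pair-Switching Rerandomization

### 3.1. Asymptotic distribution

We fix $a$ and allow $\gamma$ to depend on $n$. Define the projected Gaussian variable
$$
L^*_{K,a}=G_1\min\{1,\sqrt a/|G|\}.
$$

Large values of $\gamma$ require further notation. Let $\Delta=(\Delta_x,\Delta_e)$ be the difference of two independent draws from the limit distribution of $u_i$. For $\kappa>0$ and $d\neq0$, set
$$
(F_x(d),F_e(d))=\mathbb E\big[\Delta\exp\{-2\kappa(d^\top\Delta_x)_+/|d|^2\}\big].
$$
Solve $\dot d=F_x(d)$ from $d(0)=d_0$ until the first time $T$ at which $|d|^2\le a$, and let
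$$
\psi_\kappa(d_0)=\beta^\top d(T)+\int_0^TF_e(d(s))\,ds .
$$

**Theorem 1.** Under Condition 1 and PSRR, suppose that $\gamma h\to\kappa\in[0,\infty)$.

(i) If $\kappa=0$, then
$$
\sqrt n(\hat\tau-\tau)\Rightarrow V_{\tau\tau}^{1/2}\big(\sqrt{1-R^2}\,\varepsilon+R\,L^*_{K,a}\big).
$$

(ii) If $\kappa>0$, then
$$
\sqrt n(\hat\tau-\tau)\Rightarrow V_{\tau\tau}^{1/2}\big\{\sqrt{1-R^2}\,\varepsilon+\psi_\kappa(G)\big\}.
$$

Part (i) covers every fixed $\gamma$. There the preference for a switch over its reverse is nearly linear in the covariate difference. It is therefore uncorrelated with the least squares residuals. In part (ii) the preference is nonlinear, and the residual can drift. Section 6 shows that PSRR can then be less precise than the CRE.

### 3.2. Sampling precision and confidence intervals

Let $p_a=\mathbb P(\chi^2_K\le a)$ and $v_{K,a}=\operatorname{Var}(L_{K,a})$.

**Corollary 1.** The limit in Theorem 1(i) has variance $V_{\tau\tau}\{1-(1-v^*)R^2\}$, where
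$$
v^*=p_av_{K,a}+(1-p_a)a/K\in(v_{K,a},1).
$$

PSRR thus lies between classical rerandomization and the CRE. It loses some precision because a search that starts outside the acceptance region stops at its boundary.

To construct intervals, regress the observed outcomes in group $z\in\{0,1\}$ on $x_i$ with an intercept. Let $\hat\beta_z$ be the slope and $\hat s_z^2$ the residual variance, and define
$$
\hat\sigma^2=\hat s_1^2/r_1+\hat s_0^2/r_0,\qquad \hat c=|r_0\hat\beta_1+r_1\hat\beta_0|/\sqrt{r_1r_0}.
$$
Let $\hat q$ be the larger of $\hat c\sqrt a$ and the $1-\alpha$ quantile of $|\hat\sigma\varepsilon+\hat cL^*_{K,a}|$, computed with the estimates held fixed.

**Corollary 2.** In the setting of Theorem 1(i) with $R^2<1$, the interval $\hat\tau\pm\hat q/\sqrt n$ has asymptotic coverage at least $1-\alpha$.

## 4. Greedy Pair Switching

### 4.1. Asymptotic distribution

The last steps of GPS depend on the fine spacing of the covariates, so we assume that they are continuous.

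**Condition 2.** The $X_i$ are independent draws from a density supported on a compact convex set $\mathcal C$ with nonempty interior. The density is bounded above and away from zero on $\mathcal C$.

By affine invariance, we take $\mathbb EX_i=0$ and $\operatorname{Cov}(X_i)=I_K$. Statements conditional on the population are understood to hold in probability over its draw.

**Condition 3.** For each $\theta\ne0$, the function $\theta^\top x$ has a unique maximizer $p(\theta)$ on $\mathcal C$. The triples $(X_i,Y_i(1),Y_i(0))$ are i.i.d. with finite second moments. The variable $r_0Y(1)+r_1Y(0)$ has positive variance, bounded conditional variance given $X$, and a conditional mean that is continuous on $\mathcal C$.

The first requirement is strict convexity, which always holds when $K=1$. Let $y$ be the standardized version of $r_0Y(1)+r_1Y(0)$, and put $m(x)=\mathbb E(y\mid X=x)-\beta^\top x$. Solve
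$$
\dot d=p(-d)-p(d),\qquad d(0)=d_0,\tag{4.1}
$$
until the time $T$ at which $d$ reaches zero, and define
$$
\psi(d_0)=\int_0^T\big[m\{p(-d(s))\}-m\{p(d(s))\}\big]\,ds .
$$

**Theorem 2.** Under Conditions 2 and 3 and GPS,
$$
\sqrt n(\hat\tau-\tau)\Rightarrow V_{\tau\tau}^{1/2}\big\{\sqrt{1-R^2}\,\varepsilon+\psi(G)\big\}.
$$

Equation (4.1) describes the search. GPS removes from treatment the unit that is most extreme in the direction of the imbalance and replaces it by the opposite extreme. Only about $\sqrt n$ units are switched, but their residuals need not average to zero.

**Corollary 3.** In the setting of Theorem 2, the variance of the limit relative to that under the CRE is $1-R^2+\mathbb E\psi(G)^2$. If $\mathbb E(y\mid X=x)$ agrees on the boundary of $\mathcal C$ with an affine function of slope $\theta$, this ratio equals $\operatorname{Var}(y-\theta^\top X)$. For every admissible covariate distribution, the ratio can be arbitrarily large.

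With one covariate, GPS therefore acts like regression adjustment with the slope of the secant through the endpoints of the regression function.

### 4.2. Limits of model-free inference

Kapelner et al. (2021) warned that optimized designs can harm the difference-in-means estimator. Under GPS, no other estimator removes the harm. For $2\le q<\infty$, let $\mathcal P_q$ contain all potential outcomes with $n^{-1}\sum_i|Y_i(z)|^q\le1$ for $z=0,1$. Put
$$
\rho_n=n^{-1/2+1/(2q)}.
$$

**Theorem 3.** Assume Condition 2 and GPS.

(i) For every $B_n\to\infty$, $\ \sup_{\mathcal P_q}\mathbb P(|\hat\tau-\tau|>B_n\rho_n\mid X_1,\dots,X_n)\to0$.

(ii) Suppose that $\mathcal C$ is a product of intervals. Let $\mathcal J$ be any interval computed from the covariates, the observed outcomes and the whole switching path. For every $\epsilon_n\to0$,
$$
\inf_{\mathcal P_q}\mathbb P\big(\tau\in\mathcal J,\ \operatorname{length}(\mathcal J)\le\epsilon_n\rho_n\mid X_1,\dots,X_n\big)\to0 .
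$$

Part (ii) covers a single covariate and any fixed number of independent covariates. Centering $\mathcal J$ at an estimator shows that $\rho_n$ is the exact minimax rate. It equals $n^{-1/4}$ under second moments and $n^{-3/8}$ under fourth moments. The CRE attains $n^{-1/2}$ on the same classes.

## 5. Rerandomization and Sampling before Greedy Switching

The loss arises because GPS removes a large imbalance using atypical units. We first make the imbalance small, and then let a random sample absorb it. Choose $a_n\to0$ with $\log(1/a_n)=o(\log n)$.

- **(S1)** Redraw from the CRE until $M\le a_n$.
- **(S2)** Draw an independent simple random sample $\mathcal I$ of $\lceil a_n^{1/4}\sqrt n\rceil$ units. Run the greedy search using only switches within $\mathcal I$.
- **(S3)** Run the greedy search on all units.

The output is a local optimum in the same sense as under GPS. Krieger, Azriel and Kapelner (2023) studied a different hybrid, based on matching.

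**Theorem 4.** Assume Condition 2 and the design (S1)–(S3). Let the potential outcomes be arbitrary subject to $n^{-1}\sum_i|Y_i(z)|^3\le B$ and $V_{\tau\tau}(1-R^2)\ge1/B$ for a constant $B$. Then
$$
\frac{\sqrt n(\hat\tau-\tau)}{\{V_{\tau\tau}(1-R^2)\}^{1/2}}\Rightarrow\mathcal N(0,1),
$$
and the Wald interval with standard error $\hat\sigma/\sqrt n$ is asymptotically valid. The difference in covariate means is $O_{\mathbb P}\{n^{-1-2/K}(\log n)^{1/K}\}$.

For $K=1$, the design keeps the $n^{-3}$ balance of GPS up to a logarithm.

## 6. Illustration

### 6.1. Greedy switching with a monotone outcome

Let $X$ be uniform on $[-1,1]$ and $Y(1)=Y(0)=X^k$ for odd $k$. Corollary 3 gives the following asymptotic variances relative to the CRE.

| Design | Formula | $k=3$ | $k=5$ | $k=7$ |
|---|---|---|---|---|
| GPS | $1+\frac{(2k+1)(k-4)}{3(k+2)}$ | 0.53 | 1.52 | 2.67 |
| (S1)–(S3) | $\frac{(k-1)^2}{(k+2)^2}$ | 0.16 | 0.33 | 0.44 |

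For $k=5$, a linear function of the covariate explains two thirds of the outcome variance. Yet balancing it greedily raises the variance by half.

### 6.2. Sharpness of the condition $\gamma=o(\sqrt n)$

Let $Y_i(1)=Y_i(0)$, and let $\sqrt5\,(X_i,Y_i(1))$ take the values $(-3,1)$, $(-1,-3)$, $(1,3)$ and $(3,-1)$ in equal proportions. Then $R^2=0$. For $d>0$, put $f(s)=1-\exp\{-2\kappa s/(\sqrt5\,d)\}$. Summing over pairs gives
$$
F_e(d)=-\frac{2f(4)-f(2)-f(6)}{8\sqrt5}<0,
$$
because $f$ is strictly concave. Hence $\psi_\kappa$ is not constant. For every $\kappa>0$, PSRR is strictly less precise than the CRE in this population.

## 7. Conclusion

Random switching with a moderate tuning parameter supports model-free confidence intervals. Greedy switching need not support them at the usual rate, but rerandomization and sampling repair it.

All results keep $K$ fixed. Theorem 1 assumes a fixed threshold and $\gamma=O(\sqrt n)$. For GPS, the limit law requires strictly convex support and the lower bound requires rectangular support. Both apply when $K=1$. We have not treated unbounded covariates under GPS.

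# Supplementary Material

Appendix A1 proves Theorem 1 and Corollaries 1 and 2. Appendix A2 proves Theorems 2 and 3 and Corollary 3. Appendix A3 proves Theorem 4. Positive constants $c$ and $C$ do not depend on $n$ and may change between lines.

## A1. Asymptotic properties of PSRR

Diffusion limits for Metropolis chains with small steps go back to Gelfand and Mitter (1991). We use the following case of Ethier and Kurtz (1986, Chapter 7, Theorem 4.1).

*Diffusion approximation.* Consider step processes $U_n$ whose initial values converge in law and whose jumps tend to zero uniformly. Let $\mathbf b$ be Lipschitz and $\Gamma$ a constant covariance matrix. Suppose the accumulated conditional means and covariances of the increments differ by $o_{\mathbb P}(1)$ from $\int_0^s\mathbf b(U_n)$ and $s\Gamma$, uniformly on bounded time intervals up to the exit from any fixed ball. Then $U_n$ converges weakly to the diffusion with drift $\mathbf b$ and covariance $\Gamma$.

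### A1.1. Technical lemmas

Choose a smooth radial function $\varphi$ that is nondecreasing in the radius and equals $\log|d|^2$ for $|d|^2\ge a$. Its first two derivatives are bounded.

Let $Z^t$ be the chain that proposes as in PSRR, accepts with probability $\pi=\exp[-\gamma\{\varphi(D')-\varphi(D)\}_+]$, and never stops. Here $t$ counts proposals. The chain agrees with PSRR up to the first time that $M\le a$.

Put $U^t=(D^t,H^t)$, $\lambda=h^2(1+\gamma)\to0$ and $\omega_n=1/(1+\gamma)$. Passing to a subsequence, assume $\omega_n\to\omega\in[0,1]$. If $\kappa>0$, then $\omega=0$.

For an assignment $z$, take the empirical distribution of $(x_i,Y_i(1),Y_i(0))$ in each group. Let $\xi(z)$ be the sum of their quadratic Wasserstein distances from $\mu$.

**Lemma A1.** For each fixed $T$, $\ \max_{t\le T/\lambda}\xi(Z^t)=o_{\mathbb P}(1)$.

Define $g_\kappa(s)=(1-e^{-\kappa s_+})/\kappa$, with $g_0(s)=s_+$, and $J_\kappa(d)=\mathbb E[\Delta\,g_\kappa\{\nabla\varphi(d)^\top\Delta_x\}]$. The function $J_\kappa$ is Lipschitz.

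**Lemma A2.** The process $U^{\lfloor s/\lambda\rfloor}$ converges weakly to the solution $U=(D,H)$ of
$$
dU=-\{\omega U+(1-\omega)J_\kappa(D)\}\,ds+\sqrt{2\omega}\,\Sigma^{1/2}dW,\qquad U(0)\sim\mathcal N(0,\Sigma),
$$
where $W$ is a standard Brownian motion independent of $U(0)$.

### A1.2. Proofs of the lemmas

*Proof of Lemma A1.* Under the CRE, the group mean of a bounded function has variance $O(1/n)$. Together with uniform integrability, this gives $\xi(Z^0)=o_{\mathbb P}(1)$.

Uniform integrability also gives the following: for every $\eta>0$ there is $\delta>0$ such that, for large $n$, any $\delta n$ switches change $\xi$ by at most $\eta$. If $\omega=0$, then $T/\lambda=o(n)$ and the lemma follows.

If $\omega>0$, then $\gamma$ is bounded. The chain is reversible for the weights $e^{-\gamma\varphi(D)}$. These are bounded above everywhere and bounded below on $\{|D|\le B\}$. Hence, for every $t$ and every set $\mathcal A$ of assignments,
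$$
\mathbb P(Z^t\in\mathcal A,\ |D^0|\le B)\le C_B\,\mathbb P(Z^0\in\mathcal A).
$$
Apply this with $\mathcal A=\{\xi>\eta\}$ at the boundedly many multiples of $\lfloor\delta n\rfloor$ below $T/\lambda$. It follows that
$$
\limsup_n\mathbb P\Big(\max_{t\le T/\lambda}\xi(Z^t)>2\eta\Big)\le\mathbb P(|G|>B).
$$
Let $B\to\infty$. ∎

*Proof of Lemma A2.* Let $\mathbb E_z$ average over a treated unit $i$ and a control unit $j$ under $z$, with $\Delta=u_j-u_i$. An accepted switch adds $h\Delta$ to $U$. Since $\sum_iu_i=0$, we have exactly $h\,\mathbb E_z\Delta=-h^2U$.

Put $\kappa_n=\gamma h$. The bounds on the derivatives of $\varphi$ give
$$
1-\pi=\kappa_n\,g_{\kappa_n}\{\nabla\varphi(D)^\top\Delta_x\}+O\{\kappa_n|\Delta|\min(1,h|\Delta|)\}.
$$
By uniform integrability, $\mathbb E_z\{|\Delta|^2\min(1,h|\Delta|)\}\to0$ uniformly in $z$. The conditional mean of an increment, divided by $\lambda$, is therefore
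$$
-\omega_nU-(1-\omega_n)\,\mathbb E_z\big[\Delta\,g_{\kappa_n}\{\nabla\varphi(D)^\top\Delta_x\}\big]+o(1).
$$
The integrand changes by at most $C(|\Delta|+|\Delta'|)|\Delta-\Delta'|$ when $\Delta$ is replaced by $\Delta'$. Also $|g_{\kappa_n}(s)-g_\kappa(s)|\le\min(|s|,|\kappa_n-\kappa|s^2)$. The expectation thus equals $J_\kappa(D)+O\{\xi(z)\}+o(1)$, uniformly in $z$.

The conditional covariance, divided by $\lambda$, is
$$
\omega_n\mathbb E_z(\pi\Delta\Delta^\top)+O\{\lambda(1+|U|^2)\}.
$$
If $\omega=0$, the first term tends to zero. If $\omega>0$, then $1-\pi\le C\min(1,h|\Delta|)$, so it equals $2\omega\Sigma+O\{\xi(z)\}+o(1)$.

The jumps are at most $2h\max_i|u_i|\to0$. Lemma A1, (2.2) and the diffusion approximation complete the proof. ∎

### A1.3. Proofs of the theorem and corollaries

*Proof of Theorem 1.* We first check that stopping is continuous at the limit process. Almost surely $|D(0)|^2\ne a$.

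If $\omega>0$, then $D$ is a nondegenerate diffusion whose drift is $-\omega D$ plus a bounded term. It reaches the ball $\{|d|^2\le a\}$ almost surely and enters its interior immediately.

If $\omega=0$, then $D$ solves an ordinary differential equation. On $|D|^2\ge a$,
$$
\tfrac12\tfrac{d}{ds}|D|^2=-\mathbb E_\Delta\big[(D^\top\Delta_x)\,g_\kappa(2D^\top\Delta_x/|D|^2)\big]<0 .
$$
The right side is continuous, so $D$ reaches the sphere in finite time and crosses it transversally.

In both cases, the entrance time and the state at that time are almost surely continuous functionals of the path. They therefore converge in law.

Let $\kappa=0$. Since $\Delta$ is symmetric,
$$
J_0(d)=\tfrac12\mathbb E(\Delta\Delta_x^\top)\nabla\varphi(d)=(\nabla\varphi(d),0).
$$
Hence $H$ is a stationary Ornstein–Uhlenbeck process, or is constant if $\omega=0$, and is independent of $D$. Its stopped value is $\mathcal N(0,1-R^2)$ and independent of the stopped $D$. The stopped $D$ is rotation invariant with length $\min(|D(0)|,\sqrt a)$. Part (i) follows from (2.1), and the limit does not depend on the subsequence.

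Let $\kappa>0$. Then $\omega=0$, and $-J_\kappa=(F_x,F_e)/\kappa$ outside the ball. Rescaling time shows that the stopped value of $\beta^\top D+H$ is $H(0)+\psi_\kappa\{D(0)\}$. This proves (ii). ∎

*Proof of Corollary 1.* By rotation invariance, $\operatorname{Var}(L^*_{K,a})=\mathbb E\min(\chi^2_K,a)/K<1$ and $v_{K,a}=\mathbb E(\chi_K^2\mid\chi^2_K\le a)/K<a/K$. Split the first expectation at $a$. ∎

*Proof of Corollary 2.* PSRR stops after $O_{\mathbb P}(1/\lambda)$ proposals. By Lemma A1, the first and second moments in both final groups are consistent.

Put $\sigma^2=V_{\tau\tau}(1-R^2)$ and $c_*=V_{\tau\tau}^{1/2}R$. Then $\hat c\to c_*$ and $\hat\sigma^2\to\tilde\sigma^2$ in probability. Here $\tilde\sigma^2-\sigma^2\ge0$ is the limiting residual variance of $Y_i(1)-Y_i(0)$ regressed on $x_i$. Since $\tilde\sigma>0$, $\hat q$ converges to the corresponding value $q_*\ge c_*\sqrt a$.

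For $|z|\le q_*$, the probability $\mathbb P(|s\varepsilon+z|\le q_*)$ is nonincreasing in $s>0$. Since $|c_*L^*_{K,a}|\le q_*$, the limiting coverage is
$$
\mathbb P(|\sigma\varepsilon+c_*L^*_{K,a}|\le q_*)\ge\mathbb P(|\tilde\sigma\varepsilon+c_*L^*_{K,a}|\le q_*)\ge1-\alpha .\qquad∎
$$

## A2. Asymptotic properties of GPS

In this appendix, probabilities refer to the population and the assignment jointly. By Markov's inequality, an event of vanishing joint probability has conditional probability $o_{\mathbb P}(1)$ given the population.

Choose $b>0$ such that $\mathcal C$ contains the ball of radius $4b$ about zero. Let
$$
\mathcal V=\mathcal C-\mathcal C,\qquad w(\theta)=\max_{v\in\mathcal V}\theta^\top v\ge8b|\theta|.
$$

Write $S_t=D^t/h$. Step $t$ moves unit $i_t$ out of treatment and unit $j_t$ into it, so $S_{t+1}=S_t-v_t$ with $v_t=x_{i_t}-x_{j_t}$. After the search stops, the assignment stays at its final value $Z^\infty$. Let $t_1$ be the first time at which $|S_t|\le b$.

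### A2.1. Technical lemmas

**Lemma A3.** Assume Condition 2. Let $I_1,I_0$ be fixed disjoint sets of at least $\min(r_1,r_0)n/2$ units each. Let $\log n\le k=O(\sqrt n)$ and $\ell=(Lk/n^2)^{1/K}$, where $L$ is a sufficiently large constant.

(i) With probability $1-O(1/n)$, every $v$ with $|v|\le2b$ admits more than $k$ disjoint pairs $(i,j)\in I_1\times I_0$ with $|X_i-X_j-v|\le\ell$.

(ii) Let $\mathcal G$ be the graph on all units that joins $i$ and $j$ when $|X_i-X_j|\le8\ell$. Its expected number of edges is $O(k)$. With probability tending to one, each component has at most three vertices.

**Lemma A4.** Assume Condition 2, fix $B$, and put $\delta=n^{-1/(5K)}$. Outside an event of vanishing probability, $\max_i|x_i-X_i|\le\delta$, and the following hold whenever $|D^0|\le B$.

(i) For $t<t_1$, every point of $\mathcal V$ is within $2\delta$ of $x_i-x_j$ for some currently treated $i$ and control $j$. Moreover,
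$$
|S_{t+1}|\le\operatorname{dist}(S_t,\mathcal V)+2\delta,\qquad t_1-t\le|S_t|/(7b)+1 .\tag{A.1}
$$

(ii) Every switch after step $t_1$ is along an edge of the graph $\mathcal G$ of Lemma A3, with $k=\lceil C_B\sqrt n\rceil$.

Consequently, the number of units ever switched is $O_{\mathbb P}(\sqrt n)$.

**Lemma A5.** Under Conditions 2 and 3, equation (4.1) has a unique solution, and it reaches zero by time $|d_0|/(8b)$. The function $\psi$ is continuous and odd, and $|\psi(d_0)|\le C|d_0|$.

### A2.2. Proofs of the lemmas

*Proof of Lemma A3.* Reveal the points of $I_1$ one at a time. Keep a point if $|X_i|\le b$ and it is more than $\ell$ from every point already kept. Each point is kept with conditional probability at least $c-Cn\ell^K\ge c/2$. Thus at least $cn$ points are kept, except with exponentially small probability.

Fix $v$ in an $\ell/2$-net of $\{|v|\le2b\}$. The balls of radius $\ell/2$ about $X_i-v$, for kept $i$, are disjoint and lie in $\mathcal C$.

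Now reveal the points of $I_0$. Until $k+1$ balls are occupied, each point falls in an unoccupied ball with conditional probability at least $cn\ell^K=cLk/n$. For large $L$, the Chernoff bound shows that at most $k$ balls are occupied with probability at most $e^{-cLk}$. The net has $O(n^2)$ points, so a union bound proves (i).

For (ii), the expected number of edges is at most $Cn^2\ell^K=O(k)$. The expected number of trees on four vertices is at most $Cn(n\ell^K)^3=O(k^3/n^2)\to0$. ∎

*Proof of Lemma A4.* We have $\hat A-I_K=O_{\mathbb P}(n^{-1/2})$ and $\max_i|x_i-X_i|=O_{\mathbb P}(n^{-1/2})$. We may thus assume $\|\hat A\|,\|\hat A^{-1}\|\le2$.

By convexity, a ball of radius $\delta/3$ centered in $\mathcal C$ has probability at least $cn^{-1/5}$. Apply the Chernoff bound on a $\delta/3$-net. With probability tending to one, every point of $\mathcal C$ then has more than $n^{3/4}$ of the $x_i$ from each initial group within distance $\delta$.

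During the first $n^{3/4}$ steps, at least one such unit from each group retains its assignment. This gives the covering property and the first inequality in (A.1) for those steps. Since $\operatorname{dist}(S,\mathcal V)\le(|S|-8b)_+$, each step either lowers $|S|$ by at least $7b$ or ends with $|S|\le b$. Hence $t_1=O(\sqrt n)<n^{3/4}$, which proves (i).

The initial groups are independent of the covariates. Apply Lemma A3 to them, with $C_B$ so large that $k\ge2t_1$, and take $v=\hat A^{-1}S_{t_1}$. One of the disjoint pairs is still untouched, so $|S_{t_1+1}|\le2\ell$.

Since $|S_t|$ never increases, every later switch has $|x_i-x_j|\le4\ell$ and hence $|X_i-X_j|\le8\ell$. This proves (ii). The number of switched units is at most $2t_1+2$ plus twice the number of edges. The last claim follows because $D^0=O_{\mathbb P}(1)$. ∎

*Proof of Lemma A5.* This is the standard argument for monotone flows (Brézis, 1973). The map $p$ is continuous away from zero, so solutions exist. Since $(\theta-\theta')^\top\{p(\theta)-p(\theta')\}\ge0$, the distance between two solutions cannot increase. This gives uniqueness and continuous dependence on $d_0$.

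Next, $\frac{d}{ds}|d|=-w(d/|d|)\le-8b$. The solution therefore spends time at most $\eta/(8b)$ within distance $\eta$ of zero. The integrand defining $\psi$ is bounded, and it is continuous away from zero. This gives continuity and the linear bound. Replacing $d$ by $-d$ preserves (4.1) and reverses the sign of the integrand. ∎

### A2.3. Proofs of the theorems and corollary

*Proof of Theorem 2.* Fix $0<\eta<B$ and work on the event of Lemma A4 with $|D^0|\le B$. For $t<t_1$, compare $v_t$ with an available difference $v'$ within $2\delta$ of the maximizer defining $w(S_t)$. Expanding $|S_t-v_t|^2\le|S_t-v'|^2$ gives the first inequality below. The second holds because $v_t$ is within $2\delta$ of $\mathcal V$:
$$
(D^t)^\top v_t\ge w(D^t)-O(\delta+h),\qquad \theta^\top v_t\le w(\theta)+2\delta|\theta|\quad\text{for all }\theta.\tag{A.2}
$$

Let $d_n(s)$ interpolate the points $d_n(th)=D^t$ linearly. Let $d(s)$ solve (4.1) from $D^0$, and let $T_\eta$ be its first time with $|d|\le\eta$. Put $v=p(d)-p(-d)\in\mathcal V$, so that $d^\top v=w(d)$. For almost every $s<\min(T_\eta,t_1h)$, (A.2) gives
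$$
\tfrac12\tfrac{d}{ds}|d_n-d|^2=(d_n^\top v-d_n^\top v_t)+(d^\top v_t-d^\top v)\le O(\delta+h).
$$
Thus $d_n-d\to0$ uniformly on this interval. Since $|d_n(t_1h)|\le bh$, we have $T_\eta\le t_1h$ for large $n$.

By (A.2), $X_{i_t}$ and $X_{j_t}$ maximize $(D^t)^\top x$ and $-(D^t)^\top x$ over $\mathcal C$ up to $o(1)$. Compactness and uniqueness of the maximizers give
$$
X_{i_t}=p\{d(th)\}+o(1),\qquad X_{j_t}=p\{-d(th)\}+o(1),
$$
uniformly for $th<T_\eta$. Hence $h\sum_{th<T_\eta}\{m(X_{j_t})-m(X_{i_t})\}$ equals the integral defining $\psi(D^0)$, stopped at $T_\eta$, up to $o(1)$.

The rest of that integral is $O(\eta)$. By (A.1), the remaining steps through $t_1$ contribute $O(\eta+h)$.

Later switches preserve the number of treated units in each component of $\mathcal G$. The components have diameter $O(\ell)\to0$, and $O_{\mathbb P}(\sqrt n)$ vertices are not isolated. By uniform continuity of $m$, these switches change $h\sum_iZ_im(X_i)$ by $o_{\mathbb P}(1)$ in total. Letting $\eta\to0$ and $B\to\infty$ gives
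$$
h\sum_i(Z_i^\infty-Z_i^0)\,m(X_i)=\psi(D^0)+o_{\mathbb P}(1).
$$

Let $\zeta_i$ be the value of $y-\mathbb E(y\mid X)$ for unit $i$. Given the covariates and $Z^0$, the path is fixed, and the $\zeta_i$ are independent with mean zero and bounded variance. Therefore $h\sum_i(Z^\infty_i-Z_i^0)\zeta_i$ has conditional variance $O_{\mathbb P}(n^{-1/2})$.

By the law of large numbers,
$$
e_i=\{1+o_{\mathbb P}(1)\}\{m(X_i)+\zeta_i\}+o_{\mathbb P}(1)^\top X_i+\text{constant},
$$
with coefficients common to all units. It follows that $H^\infty=H^0+\psi(D^0)+o_{\mathbb P}(1)$. Also $D^\infty=o_{\mathbb P}(1)$. Condition 1 holds almost surely, so (2.1), (2.2) and the continuity of $\psi$ prove the theorem. ∎

*Proof of Corollary 3.* The first claim holds because $\psi$ is odd.

Under the boundary assumption, $m$ has slope $\theta-\beta$ on the boundary. Then (4.1) gives $\psi(d)=-(\theta-\beta)^\top d$, and the ratio is $1-R^2+|\theta-\beta|^2=\operatorname{Var}(y-\theta^\top X)$.

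For the last claim, fix a unit vector $\theta_0$ and let $Y(1)=Y(0)=\chi(X)\,\theta_0^\top X$. Here $\chi$ is continuous, takes values in $[0,1]$, equals one on the boundary and vanishes outside a thin boundary layer. The ratio is $\operatorname{Var}\{Y(1)-\theta_0^\top X\}/\operatorname{Var}\{Y(1)\}$. It diverges as the layer shrinks. ∎

*Proof of Theorem 3(i).* At $Z^0$, the estimator is unbiased with variance $O(1/n)$ uniformly over $\mathcal P_q$. By Hölder's inequality, changing $k$ assignments changes it by at most $C(k/n)^{1-1/q}$. Lemma A4 gives $k=O_{\mathbb P}(\sqrt n)$, and $k$ does not depend on the outcomes. ∎

*Proof of Theorem 3(ii).* Fix $\eta\in(0,1)$. Work on the event of Lemma A4, and suppose that every coordinate of $D^0$ has absolute value in $[\eta,1/\eta]$. After reflecting coordinates, assume that they are all positive.

Let $x^*$ be the upper corner of $\mathcal C$, and let $\mathcal N(r)=\{i:\|x^*-X_i\|_1\le r\}$. We show that GPS leaves almost no treated unit near $x^*$.

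*Step 1: no coordinate of the imbalance becomes very negative.* Let $w_1,\dots,w_K$ be the side lengths of $\mathcal C$, and put $\tilde v_t=X_{i_t}-X_{j_t}\in\mathcal V$. By (A.1), $|S_t-\tilde v_t|\le\operatorname{dist}(S_t,\mathcal V)+4\delta$. Square this and use that $\mathcal V$ is a product. For $t<t_1$, every coordinate $l$ and large $n$,
$$
0\le(S_{t,l}-\tilde v_{t,l})^2-(|S_{t,l}|-w_l)_+^2\le9\delta|S_t| .\tag{A.3}
$$

Let $C_0$ bound $|v_t|$, and fix $\nu>0$ with $\nu<K^{-1/2}$ and $\nu C_0<\min_lw_l$. We claim that
$$
S_{t,l}\ge-\nu|S_t|\qquad\text{for all }l\text{ and all }t<t_1.\tag{A.4}
$$
This holds at $t=0$. Suppose it first fails at time $t+1<t_1$, in coordinate $l$. Since $|S_{t+1}|>b$ and $|S_t|\le|S_{t+1}|+C_0$, we have $|S_{t,l}-\tilde v_{t,l}|\ge c|S_t|$. Dividing (A.3) by this quantity gives
$$
(|S_{t,l}|-w_l)_+\ge|S_{t+1,l}|-O(\delta)>0 .
$$
If $S_{t,l}>0$, then $v_{t,l}\ge w_l+2\nu b-O(\delta)$, which contradicts $|v_{t,l}|\le w_l+2\delta$. If $S_{t,l}<0$, then
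$$
\nu|S_t|\ge|S_{t,l}|\ge w_l+\nu(|S_t|-C_0)-O(\delta),
$$
which contradicts the choice of $\nu$. This proves (A.4).

*Step 2: before $t_1$, no unit within $o(1)$ of $x^*$ enters treatment.* By (A.4), the coordinate of $S_t$ with the largest absolute value is positive. Thus $S_{t,l}\ge|S_t|/\sqrt K>b/\sqrt K$ for some $l$.

If $X_{j_t}=x^*+o(1)$, then $\tilde v_{t,l}\le o(1)$. The middle expression in (A.3) is then at least
$$
S_{t,l}\{\min(S_{t,l},w_l)-o(1)\}\ge c|S_t|,
$$
which contradicts (A.3).

*Step 3: the corner is emptied.* For a small $c_1>0$ and all $t\le c_1\sqrt n$, the coordinates of $D^t$ lie in $[\eta/2,2/\eta]$. If unit $i'$ is treated at such a time, comparing the chosen switch with $(i',j_t)$ gives
$$
\{S_t+x_{j_t}-(x_{i_t}+x_{i'})/2\}^\top(x_{i_t}-x_{i'})\ge0 .
$$
Hence $\theta^\top(X_{i_t}-X_{i'})\ge0$ for a vector $\theta=D^t+o(1)$ with coordinates in $[\eta/3,3/\eta]$. Since $x^*-X_i$ is coordinatewise nonnegative,
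$$
\|x^*-X_{i_t}\|_1\le9\eta^{-2}\|x^*-X_{i'}\|_1 .
$$

Put $r=c_2n^{-1/(2K)}$. For small $c_2$, binomial concentration gives, with probability tending to one,
$$
c\sqrt n\le|\mathcal N(r)|\le|\mathcal N(18r/\eta^2)|<c_1\sqrt n/2 .
$$
The same bounds hold at every corner.

Suppose a unit of $\mathcal N(2r)$ is treated at time $\lfloor c_1\sqrt n\rfloor$. By Step 2, it was treated throughout. Every step so far then removed a unit of $\mathcal N(18r/\eta^2)$, and none of these returned. This exceeds the size of that set. Thus $\mathcal N(2r)$ lies entirely in control at this time and, by Step 2, at time $t_1$.

Step $t_1$ treats at most one of its units. Later switches stay within components of $\mathcal G$, whose diameter is $O(\ell)=o(r)$. Therefore at most one unit of $\mathcal N(r)$ is treated at the end.

*Step 4: hiding an effect.* At each of the $2^K$ corners, split $\mathcal N(r)$ into two blocks of nearly equal size. The blocks depend only on the covariates, and each has size of order $\sqrt n$. By Step 3, some block contains no treated unit.

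Draw independent variables $Q_g$, uniform on $[-1,1]$, one for each block $g$. Set $Y_i(1)=c_3n^{1/(2q)}Q_g$ for $i$ in block $g$, and set all other potential outcomes to zero. For small $c_3$, these populations lie in $\mathcal P_q$.

Condition on the covariates, the path, any auxiliary randomness, and all $Q_g$ except that of the first untreated block. The interval $\mathcal J$ is then fixed, while $\tau$ is uniform on an interval of length at least $c\rho_n$. The event in the theorem thus has conditional probability $O(\epsilon_n)$.

An infimum is at most an average. Hence the expectation of the infimum in the theorem has limit superior at most
$$
\mathbb P\big(|G_l|\notin[\eta,1/\eta]\text{ for some }l\big).
$$
Let $\eta\to0$. ∎

## A3. Asymptotic properties of the modified design

We use the following bound of Wang and Li (2022). Let $\tilde u_i$ be the standardized version of $u_i$, and put $\Lambda=(K+1)^{1/4}h\,n^{-1}\sum_i|\tilde u_i|^3$. Under the CRE, the law of $h\sum_iZ_i\tilde u_i$ differs from the standard Gaussian law by at most $174\Lambda+7\Lambda^{1/3}$ on every measurable convex set.

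*Proof of Theorem 4.* With probability tending to one, the $x_i$ are uniformly bounded. The error above is then $O(n^{-1/6})$, while $p_n=\mathbb P(\chi^2_K\le a_n)=n^{-o(1)}$. This has two consequences.

First, $H/\sqrt{1-R^2}\Rightarrow\mathcal N(0,1)$ after (S1), by applying the bound to the convex sets $\{|D|^2\le a_n,\ H\le z\}$.

Second, the acceptance probability is at least $p_n/2$. Hence an event with probability $O(n^{-c})$ when (S1) is replaced by the CRE has vanishing probability under (S1). Every exceptional event below is of this kind.

Put $N=|\mathcal I|=n^{1/2-o(1)}$. By the Chernoff and Hoeffding bounds, $\|\hat A\|,\|\hat A^{-1}\|\le2$, and every point of $\mathcal C$ has at least $cN$ sampled $x_i$ from each group within distance $b/2$. After (S1), $|S|\le\sqrt{a_n}/h=o(N)$. The argument for (A.1) therefore shows that (S2) reaches $|S|\le b$ within $o(N)$ steps, and so ends with $|S|\le b$.

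Units outside $\mathcal I$ are untouched by (S2). Apply Lemma A3(i) to them with $k=\lceil\log n\rceil$. After at most one step of (S3), $|S|\le2\ell$. The difference in covariate means is $h^2\hat A^{-1}S=O(\ell/n)$, as claimed.

Later switches use only non-isolated vertices of $\mathcal G$. By Lemma A3(ii) and Markov's inequality, there are at most $n^{1/10}$ of them, except with probability $O(n^{-1/10}\log n)$. Hence (S2) and (S3) change $H$ by at most
$$
h\sum_{i\in\mathcal I}|e_i|+h(2+n^{1/10})\max_i|e_i|=O_{\mathbb P}(N/\sqrt n)+O(n^{1/10+1/3-1/2})=o_{\mathbb P}(1).
$$
Here we used that $\mathcal I$ is a simple random sample and that $\max_i|e_i|=O(n^{1/3})$. The final $D$ tends to zero, so (2.1) gives the Gaussian limit.

Finally, $n^{-1}\sum_iY_i(z)^4=O(n^{1/3})$. By Chebyshev's inequality, under the CRE each first or second group moment deviates from its population value by a fixed amount with probability $O(n^{-2/3})$. These moments are therefore consistent after (S1). They remain so after $o(n)$ changes, because third moments are bounded. As in the proof of Corollary 2, $\hat\sigma^2\ge V_{\tau\tau}(1-R^2)-o_{\mathbb P}(1)$, which proves the validity of the Wald interval. ∎
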